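\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\overline{Y}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[Central Limit Theorem for PSLQ]{Central Limit Theorem for the running time of the PSLQ integer relation algorithm}
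\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension the number of iterations of the PSLQ algorithm satisfies a Law of Large Numbers and a non-degenerate Central Limit Theorem. This extends the Gaussian laws of Hensley and of Baladi and Vall\'ee for the Euclidean algorithm, which is the two-dimensional case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

An \emph{integer relation} for a vector $x\in\R^n$ is a nonzero $w\in\Z^n$ such that $\langle w,x\rangle=0$. For $n=2$ the Euclidean algorithm either finds a relation or shows that no short one exists, and its running time is very well understood. By L\'evy's theorem, for almost every real ratio the number of steps needed to reach denominators of size $M$ is asymptotic to a constant multiple of $\log M$. For integer inputs the typical number of steps was found by Heilbronn \cite{Hei} and Dixon \cite{Dix}, and the fluctuations are Gaussian:

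\begin{theorem}[Hensley \cite{Hen}; Baladi, Vall\'ee \cite{BV}]\label{t.HBV}
Let $(u,v)$ be a uniformly chosen pair of integers with $1\le u\le v\le N$. As $N\to\infty$, the number of steps of the standard, and also of the centered, Euclidean algorithm on $(u,v)$ is asymptotically normal, with mean and variance asymptotic to positive multiples of $\log N$.
\end{theorem}

The first algorithm that works for every $n$ is due to Ferguson and Forcade \cite{FF}. H\aa stad, Just, Lagarias and Schnorr \cite{HJLS}, using an exchange rule of Bergman, obtained a polynomial bound on the number of arithmetic operations. The closely related PSLQ algorithm of Ferguson and Bailey became the standard tool of experimental mathematics; for instance, it was used to discover the Bailey--Borwein--Plouffe formula for $\pi$ \cite{BBP}. See \cite{CSV} for a comparison of the two algorithms. PSLQ depends on a parameter $\gamma>2/\sqrt3$, and its running time is bounded as follows.

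\begin{theorem}[Ferguson, Bailey, Arno \cite{FBA}]\label{t.FBA}
Put $\theta=(1/4+\gamma^{-2})^{1/2}<1$. If $x\in\R^n$ has a relation of norm $M$, then PSLQ finds a relation after at most
\[
\binom n2\frac{\log(\gamma^{n-1}M)}{\log(1/\theta)}
\]
iterations.
\end{theorem}

This is a worst-case bound, and one may ask whether Theorem~\ref{t.HBV} has an analog for $n\ge3$. The proofs of Theorem~\ref{t.HBV} use the transfer operator of an expanding Markov map. That method also gives average-case results for some multidimensional continued fractions, such as Brun's \cite{BLV}. It does not apply to algorithms driven by Gram--Schmidt data: their state includes the shape of a lattice, the dynamics does not expand these variables, and no Markov partition is available. The survey \cite{VV} presents the precise probabilistic analysis of lattice reduction beyond dimension two as an open problem, and simplified models were studied instead \cite{MV}. As far as we know, for PSLQ with $n\ge3$ even the first order asymptotics of the typical number of iterations has not been established.

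The closest limit theorems in higher dimension concern quantities determined by a lattice alone, such as the number of Diophantine approximants \cite{DFV,BG} or the growth of best approximations \cite{CC}. These are governed by ergodic sums for a diagonal flow on the space of lattices, the flow that also defines the geodesic continued fractions of Lagarias \cite{Lag}. The state of PSLQ, in contrast, depends on the whole history of the computation. We show that the algorithm forgets this history, and we deduce the analog of Theorem~\ref{t.HBV} in every dimension.

\subsection{Preliminaries and main results}\label{s:prelim}

Fix $n\ge2$ and $\gamma>2/\sqrt3$, and put $m=n-1$. Let $x\in\R^n$ with $x_n\ne0$. Given a basis $b_1,\dots,b_n$ of $\Z^n$, let $v_i$ be the orthogonal projection of $b_i$ to $x^\perp$, and consider the Gram--Schmidt decomposition
\begin{equation}\label{e.GS}
v_i=v_i^*+\sum_{j<i}\mu_{ij}v_j^*,\qquad h_j=|v_j^*|,\qquad \rho=\max_{1\le j\le m}h_j .
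\end{equation}
A basis with $h_1,\dots,h_m>0$ is \emph{size-reduced} if all $|\mu_{ij}|\le1/2$. One achieves this, without changing the $h_j$, by subtracting from each $b_i$ an integer combination of the preceding vectors.

PSLQ starts by size-reducing the standard basis, and then repeats the following \textbf{iteration}:
\begin{enumerate}[(1)]
\item choose $r\in\{1,\dots,m\}$ that maximizes $\gamma^rh_r$;
\item exchange $b_r$ and $b_{r+1}$;
\item size-reduce.
\end{enumerate}
Ties are broken arbitrarily. The algorithm stops as soon as one of the vectors $w_1,\dots,w_n$ of the dual basis is a relation. (In \cite{FBA} the $h_j$ are the absolute values of the diagonal entries of the matrix $H$, and the $w_j$ are the columns of the matrix $B$.) Since
\begin{equation}\label{e.D}
h_1\cdots h_m=|\langle w_n,x\rangle|/|x|,
\end{equation}
the numbers $h_1,\dots,h_m$ stay positive until then.

At each stage the algorithm certifies that every relation $w$ satisfies
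\begin{equation}\label{e.cert}
|w|\ge1/\rho.
\end{equation}
Indeed, let $j$ be the first index with $\langle w,b_j\rangle\ne0$. Then $j\le m$, because $v_1,\dots,v_m$ span $x^\perp$, and $1\le|\langle w,v_j^*\rangle|\le|w|h_j$.

We call $-\log\rho$ the \emph{date} of the basis, and also of the iteration applied to it. Dates do not decrease (Lemma~\ref{l.count}). For a vector $x$ without relations, let
\[
N_x(t)=\text{the number of iterations of date less than }t.
\]
Thus $N_x(\log M)$ is the number of iterations that PSLQ needs to exclude all relations of norm less than $M$. Our main result is the following.

\begin{theorem}\label{t.CLT}
For every $n\ge2$ and $\gamma>2/\sqrt3$ there are constants $\kappa>0$ and $\sigma>0$ such that
\[
\lim_{t\to\infty}\frac{N_x(t)}{t}=\kappa\qquad\text{for Lebesgue almost every }x\in\R^n .
\]
Moreover, if $x$ is a random vector with any absolutely continuous distribution, then the random variables
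\[
\frac{N_x(t)-\kappa t}{\sigma\sqrt t}
\]
converge in distribution to $\mN(0,1)$ as $t\to\infty$.
\end{theorem}

The same constants govern the inputs on which the algorithm stops. For such an input let $I(x)$ be the total number of iterations. (If $x_n=0$, put $I(x)=0$.)

\begin{theorem}\label{t.rel}
In each of the following two situations, $(I(x)-\kappa T)/(\sigma\sqrt T)$ converges in distribution to $\mN(0,1)$ as $M\to\infty$.
\begin{enumerate}[(a)]
\item \textbf{Hidden relation:} $n\ge3$, the vector $w$ is uniform among the nonzero integer vectors of norm at most $M$, the input $x$ is uniform on the unit sphere of $w^\perp$, and $T=\log M$.
\item \textbf{Integer input:} $x$ is uniform among the nonzero integer vectors of norm at most $M$, and $T=(\log M)/(n-1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The algorithm of \cite{HJLS} has $\gamma=\sqrt2$, reduces only the coefficient $\mu_{r+1,r}$, and stops when $h_m=0$. In the absence of ties it passes through the same flags of sublattices as PSLQ, and the proofs apply to it as well.
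\item The dimension is fixed and the arithmetic is exact. We express $\kappa$ and $\sigma$ by integrals over the space of lattices, see \eqref{e.const}, but we do not evaluate them for $n\ge3$.
\item The assumption on the distribution of $x$ in Theorem~\ref{t.CLT} cannot be dropped; see Example~\ref{ex.bad}.
\end{enumerate}
\end{remark}

\subsection{Notations and plan of the proof of the main result}

Write $\R^n=\R^m\times\R$, call the two factors \emph{horizontal} and \emph{vertical}, and let $\pi$ be the projection onto the first one. Let $X=\SL(n,\R)/\SL(n,\Z)$ be the space of unimodular lattices, and let $\nu$ be its invariant probability measure. Denote by $\lambda(Z)$ the length of a shortest nonzero vector of $Z\in X$, and put
\[
a_t=\operatorname{diag}(e^t,\dots,e^t,e^{-mt}).
\]
We fix a right-invariant Riemannian metric $d$ on $\SL(n,\R)$ and use the quotient metric on $X$. For a function $\varphi$ on $X$, let $\|\varphi\|$ be the sum of $\sup|\varphi|$ and of its Lipschitz constant. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $n$, $\gamma$, and on the cube $Q$ and the step $\tau$ introduced below. Finally, $\eps(r)$ stands for any bound of the form $Ce^{-c\sqrt r}$.

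Rotating $x$ to the vertical position turns $\Z^n$ into a lattice $Z\in X$. In Section~\ref{s:det} we show that at date $t$ the flag of sublattices held by the algorithm has bounded covolumes in $a_tZ$ (Proposition~\ref{p.adm}). We then find an open set of lattices that have only one flag with the required bounds (Lemma~\ref{l.sync}). Whenever $a_tZ$ visits this set, the state of the algorithm is independent of its past.

Section~\ref{s:mix} contains the mixing estimates for the flow. In Section~\ref{s:memory} we combine them with the previous results. We construct a canonical run of the algorithm on almost every lattice, in the spirit of coupling from the past \cite{PW}, and show that the number of iterations near date $t$ is well approximated by a Lipschitz function of $a_tZ$.

Theorem~\ref{t.CLT} is proved in Section~\ref{s:main} by Bernstein's method of blocks, except for the positivity of the constants, which is postponed to Section~\ref{s:var}. Theorem~\ref{t.rel} is deduced from it in Section~\ref{s:rel}.

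\section{Deterministic estimates for the exchanges}\label{s:det}

\subsection{Preliminaries: runs on unimodular lattices}

For a basis $b_1,\dots,b_n$ of a lattice $Z\in X$, put $v_i=\pi b_i$ and define $h_j$, $\mu_{ij}$, $\rho$, the date and the iteration as in Section~\ref{s:prelim}. The \emph{flag} $F$ of the basis consists of the sublattices $F_j=\Z b_1+\dots+\Z b_j$. Decompose
\[
\omega_j=b_1\wedge\dots\wedge b_j=\omega_j^{\hor}+\omega_j^{\ver},\qquad
\omega_j^{\hor}\in\Lambda^j\R^m,\quad \omega_j^{\ver}\in\Lambda^{j-1}\R^m\wedge e_n .
\]
Up to sign, $\omega_j$ depends only on $F_j$. We have $|\omega_j^{\hor}|=h_1\cdots h_j$ for $j\le m$, and $|\omega_n^{\ver}|=|\omega_n|=1$. The map $a_t$ multiplies $\omega_j^{\hor}$ by $e^{jt}$ and $\omega_j^{\ver}$ by $e^{-(n-j)t}$.

An iteration with index $r$ changes only $F_r$. The new $F_r$ is generated by $F_{r-1}$ and $b_{r+1}$, where $|\mu_{r+1,r}|\le1/2$. Therefore, if the maximizing index is unique and $|\mu_{r+1,r}|<1/2$, the new flag is determined by the old one.

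\begin{defi}
Put $K_j=(2\gamma^m)^{n-j}$. A basis, or its flag, is \emph{$t$-admissible} if for $j=1,\dots,m$
\begin{equation}\label{e.adm}
0<h_j\le e^{-t}\qquad\text{and}\qquad|\omega_j^{\ver}|\le K_je^{(n-j)t}.
\end{equation}
A \emph{run on $Z$ starting at time $t_0$} is a sequence of iterations, with no stopping rule, applied to a size-reduced $t_0$-admissible basis of $Z$. It is infinite unless some exchange produces $h_m=0$, in which case the run \emph{breaks}. The run is \emph{alive at time $t\ge t_0$} if it contains a basis with $0<h_j\le e^{-t}$ for all $j\le m$. The first such basis is its \emph{basis at time $t$}.
\end{defi}

The map $a_s$ takes $t$-admissible bases to $(t-s)$-admissible ones. It takes runs on $Z$ to runs on $a_sZ$, and decreases all dates by $s$. A $0$-admissible flag satisfies
\begin{equation}\label{e.bdd}
|\omega_j|\le2K_1\qquad(j=1,\dots,n).
\end{equation}

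If a rotation $k$ makes $x$ vertical, then the basis $ke_1,\dots,ke_n$ is $0$-admissible. So the execution of PSLQ on $x$ is an initial segment of a run on $k\Z^n$ starting at time $0$. We call it \emph{the run of $x$}, and we use it to define $N_x(t)$ also when $x$ has relations.

\subsection{Estimates}

The first lemma is a local form of the potential argument of \cite{FBA}.

\begin{lemma}\label{l.count}
Along a run, $\rho$ does not increase, and the index $r$ of every iteration satisfies $h_r\ge\gamma^{-m}\rho$. There is a constant $C_*$ such that at most $C_*$ iterations have dates in any interval $[t,t+1)$.
\end{lemma}

\begin{proof}
The bound for $h_r$ follows from the choice of $r$. Denote by primes the values after the exchange, and let $\theta$ be as in Theorem~\ref{t.FBA}. If $r<m$, then $h_{r+1}\le h_r/\gamma$ and
\[
h_r'=(h_{r+1}^2+\mu_{r+1,r}^2h_r^2)^{1/2}\le\theta h_r,\qquad h_r'h_{r+1}'=h_rh_{r+1}.
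\]
In particular, both $h_r'$ and $h_{r+1}'$ lie in $[h_{r+1},h_r]$. If $r=m$, then $h_m'=|\mu_{n,m}|h_m\le\theta h_m$. The other $h_j$ do not change, so $\rho$ does not increase.

Now put $\beta=\theta\gamma^{-m}e^{-t-1}$, $g(h)=\log\max(h,\beta)$, and
\[
\Psi=\sum_{j=1}^m(n-j)g(h_j).
\]
For an iteration with date in $[t,t+1)$ we have $\theta h_r\ge\beta$, and hence $g(h_r')\le g(h_r)+\log\theta$. If $r<m$, then also $g(h_r')+g(h_{r+1}')\le g(h_r)+g(h_{r+1})$, since $g$ is a convex function of $\log h$. Therefore each such iteration decreases $\Psi$ by at least $\log(1/\theta)$. Throughout these iterations every $g(h_j)$ stays in $[\log\beta,-t]$, an interval whose length does not depend on $t$. This bounds their number.
\end{proof}

The algorithm never looks at the vertical coordinates. Nevertheless, they remain under control. (Estimates of this kind for the last dual vector go back to the analysis of Diophantine approximation algorithms, see \cite{Just}. We need them for the whole flag.)

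\begin{prop}\label{p.adm}
Suppose that an iteration of date $t$ is applied to a $t$-admissible basis. Then the new basis satisfies $|\omega_j^{\ver}|\le K_je^{(n-j)t}$ for all $j$. Consequently, every basis of a run with $h_m>0$ is admissible at its own date, and the basis at time $t$ is $t$-admissible.
\end{prop}

\begin{proof}
Define $b_i^*$ recursively by $b_i=b_i^*+\sum_{j<i}\mu_{ij}b_j^*$. Then $\pi b_i^*=v_i^*$, with $v_n^*=0$, and $\omega_j=b_1^*\wedge\dots\wedge b_j^*$. Up to signs, an iteration with index $r$ changes only $\omega_r$, which becomes
\[
\omega_r'=\omega_{r-1}\wedge b_{r+1}=\mu_{r+1,r}\,\omega_r+\omega_{r-1}\wedge b_{r+1}^* .
\]
The linear form $\alpha(z)=\langle\pi z,v_r^*\rangle/h_r^2$ has norm $1/h_r$. It equals $1$ on $b_r^*$ and vanishes on all the other $b_j^*$. Hence $\omega_{r-1}\wedge b_{r+1}^*$ is, up to sign, the contraction of $\omega_{r+1}$ with $\alpha$. As $\alpha(e_n)=0$, this contraction respects the decomposition into horizontal and vertical parts. Using $h_r\ge\gamma^{-m}e^{-t}$, we obtain
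\[
|(\omega_r')^{\ver}|\le\frac12|\omega_r^{\ver}|+\frac{|\omega_{r+1}^{\ver}|}{h_r}
\le\Big(\frac{K_r}{2}+\gamma^mK_{r+1}\Big)e^{(n-r)t}=K_re^{(n-r)t}.
\]
This is the first claim. The rest follows by induction, because a $t$-admissible basis is $t'$-admissible for all $t'$ between $t$ and its date.
\end{proof}

Let $M_x\in[1,\infty]$ be the least norm of a relation for $x$.

\begin{coro}\label{c.alive}
All iterations of the run of $x$ have dates at most $\log M_x$, and the run is alive at every time $0\le t\le\log M_x-\log K_m$.
\end{coro}

\begin{proof}
The first claim is \eqref{e.cert}. If the run does not break, its dates tend to infinity by Lemma~\ref{l.count}. If it breaks at an iteration of date $t$, then the new vector $w_n$ is a relation by \eqref{e.D}, and $M_x\le|w_n|=|\omega_m^{\ver}|\le K_me^t$.
\end{proof}

\subsection{Lattices with a single admissible flag}

\begin{lemma}\label{l.sync}
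There exist a lattice $Z_*\in X$, a flag $F^*$ in it, and $\delta_0>0$ with the following property. If $d(g,\mathrm{id})<2\delta_0$, then $gF^*$ is a $0$-admissible flag of $gZ_*$, and it is the only one.
\end{lemma}

\begin{proof}
For $\eta\in[0,1]$ consider the vectors
\[
u_1=2^{-m}e_n+\eta e_1,\qquad u_j=2e_{j-1}+\eta e_j\quad(2\le j\le m),\qquad u_n=2e_m .
\]
They generate a unimodular lattice $Z_*$. Let $F^*$ be the flag of this basis. For small $\eta>0$ it satisfies \eqref{e.adm} with $t=0$ and with strict inequalities, since $h_j=\eta$ and $|\omega_j^{\ver}|\le2^{-m}(2+\eta)^{j-1}$. So $gF^*$ is $0$-admissible for $g$ near the identity.

By \eqref{e.bdd}, for $g$ near the identity every $0$-admissible flag of $gZ_*$ has the form $gF$, where the flag $F$ of $Z_*$ satisfies $|\omega_j|\le3K_1$ for all $j$. The integer coordinates of such $\omega_j$ with respect to the wedge products of the $u_i$ are bounded by a constant $B$. This constant does not depend on $\eta$, because our bases form a compact family. Fix a small $\eta\in(0,1/B)$.

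There are finitely many such flags $F$. Take one of them with $F\ne F^*$, and let $i\le m$ be the first index with $F_i\ne F_i^*$. Then
\[
\omega_i=u_1\wedge\dots\wedge u_{i-1}\wedge\sum_{j\ge i}c_ju_j,\qquad c_j\in\Z,\quad|c_j|\le B,
\]
and $c_{j+1}\neq0$ for some $j\in\{i,\dots,m\}$. The vectors $\pi u_1,\dots,\pi u_{i-1}$ span the same space as $e_1,\dots,e_{i-1}$. Hence the $j$-th coordinate of $v_i^*$ equals $\pm(\eta c_j+2c_{j+1})$, and $h_i\ge2-\eta B>1$.

Since $\omega_{i-1}^{\hor}\ne0$, the value of $h_i$ for the flag $gF$ is continuous in $g$ near the identity. So $h_i>1$ persists, and $gF$ is not $0$-admissible.
\end{proof}

From now on we denote $U=\{gZ_*\mid d(g,\mathrm{id})<\delta_0\}$.

\section{Mixing estimates for the diagonal flow}\label{s:mix}

\subsection{Preliminaries: expanding horospheres}

We use the exponential mixing of the flow $a_t$, see \cite{KM1,KM2}. It is usually stated for smooth functions with Sobolev norms; the Lipschitz version follows by convolution with a bump function.

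\begin{theorem}\label{t.mix}
For all bounded Lipschitz functions $\varphi,\psi$ on $X$ and all $t\ge0$,
\[
\Big|\int\varphi(a_tZ)\psi(Z)\,d\nu(Z)-\int\varphi\,d\nu\int\psi\,d\nu\Big|\le C\|\varphi\|\,\|\psi\|\,e^{-ct}.
\]
\end{theorem}

For $\xi\in\R^m$ put $u(\xi)=\left(\begin{smallmatrix}\mathrm{id}&\xi\\0&1\end{smallmatrix}\right)$, so that $a_tu(\xi)a_{-t}=u(e^{nt}\xi)$. Let $G^-\subset\SL(n,\R)$ be the stabilizer of the vertical line. For $t\ge0$, conjugation by $a_t$ contracts the lower left block of a matrix from $G^-$ and preserves its other entries.

The next lemma is Margulis' thickening argument, cf.\ \cite{KM1}. We include the proof to record the dependence on the base point.

\begin{lemma}\label{l.horo}
Let $y$ be uniform in a cube centered at $0\in\R^m$, whose side lies in a fixed compact subset of $(0,\infty)$. Then for $W\in X$ and $t\ge0$
\[
\Big|\E\,\varphi(a_tu(y)W)-\int\varphi\,d\nu\Big|\le C\|\varphi\|\,\lambda(W)^{-C}e^{-ct}.
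\]
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. The map $(p,y)\mapsto pu(y)$ is a diffeomorphism of $G^-\times\R^m$ onto an open subset of $\SL(n,\R)$. So we can choose independent random elements $p\in G^-$ and $y'\in\R^m$ with three properties: $d(p,\mathrm{id})\le\delta$; the laws of $y$ and $y'$ are $C\delta$-close in total variation; and $pu(y')$ has a density that is supported in a fixed compact set and has Lipschitz norm at most $C\delta^{-C}$.

The density $\psi(Z)$ of the lattice $pu(y')W$ is the sum of this density over all $g$ with $gW=Z$. The lattice $W$ has a basis of norm at most $C\lambda(W)^{-m}$, and $g$ is determined by the images of the basis vectors. So at most $C\lambda(W)^{-C}$ such $g$ lie in a fixed compact set, and $\|\psi\|\le C\delta^{-C}\lambda(W)^{-C}$.

Finally, $a_tpu(y')W$ is $C\delta$-close to $a_tu(y')W$. By Theorem~\ref{t.mix}, the quantity to be estimated is at most $C\|\varphi\|(\delta+\delta^{-C}\lambda(W)^{-C}e^{-ct})$. Take $\delta=e^{-c't}$ with a small $c'>0$.
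\end{proof}

\subsection{Probabilistic setup}\label{s:setup}

Let $\xi$ be uniform in a fixed cube $Q\subset\R^m$. We consider random lattices
\[
Z=p(\xi)u(\xi)W_0
\]
of two types.
\begin{enumerate}[(I)]
\item \textbf{PSLQ input:} $x=(-\xi,1)$, $W_0=\Z^n$, and $p(\xi)u(\xi)$ is a rotation, depending smoothly on $\xi$, that makes $x$ vertical. Since $u(\xi)x=e_n$, we have $p(\xi)\in G^-$.
\item \textbf{Stationary case:} $p\equiv\mathrm{id}$, and $W_0$ has law $\nu$ and is independent of $\xi$. Then $Z$ has law $\nu$.
\end{enumerate}
Put $Z_t=a_tZ$. For $s\ge0$, let $\mG_s$ be the $\sigma$-algebra generated by $W_0$ and by the dyadic subcube of $Q$ of generation $\lceil ns/\log2\rceil$ that contains $\xi$. The side of this subcube is comparable to $e^{-ns}$.

\begin{lemma}\label{l.cusp}
In both cases, $\Prob(\lambda(Z_s)<\eta)\le C\eta^n$ for all $s\ge0$ and $\eta>0$. The same holds for $Z=k\Z^n$, where the rotation $k$ makes a uniformly distributed unit vector vertical.
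\end{lemma}

\begin{proof}
In case (II) this follows from Siegel's mean value formula. In the other cases the direction of $x$ has a bounded density. If $z\in\Z^n\setminus\{0\}$ gives a vector of $Z_s$ shorter than $\eta$, then $|z|\le2\eta e^{ms}$, and the angle between the lines $\R z$ and $\R x$ is at most $C\eta e^{-s}/|z|$. So the probability is at most
\[
C\sum_{0<|z|\le2\eta e^{ms}}(\eta e^{-s}/|z|)^m\le C\eta^n.\qedhere
\]
\end{proof}

\begin{prop}\label{p.cond}
In both cases the following hold.
\begin{enumerate}[(a)]
\item For $0\le t\le s$, the lattice $Z_t$ is within distance $Ce^{-n(s-t)}$ of a $\mG_s$-measurable lattice.
\item For $0\le s\le t$ and every bounded Lipschitz function $\varphi$,
\[
\Big\|\E[\varphi(Z_t)\mid\mG_s]-\int\varphi\,d\nu\Big\|_{L^1}\le C\|\varphi\|e^{-c(t-s)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi_0$ be the center of the subcube that defines $\mG_s$. The maps $p_t(\xi)=a_tp(\xi)a_{-t}$ are bounded and Lipschitz on $Q$, uniformly in $t\ge0$. We have
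\[
Z_t=p_t(\xi)\,u(e^{nt}(\xi-\xi_0))\,a_tu(\xi_0)W_0 ,
\]
and (a) follows by replacing $\xi$ with $\xi_0$.

In (b) we may assume that $s\ge t/2$: for smaller $s$, use the bound for $s=t/2$ and halve $c$. Write
\[
Z_t=p_t(\xi)\,a_{t-s}u(y)W,\qquad y=e^{ns}(\xi-\xi_0),\qquad W=a_su(\xi_0)W_0 .
\]
Given $\mG_s$, the lattice $W$ is fixed and $y$ is uniform in a cube of side comparable to $1$. Also, $\lambda(W)$ is comparable to $\lambda(Z_s)$.

Replacing $p_t(\xi)$ by $p_t(\xi_0)$ changes $\varphi(Z_t)$ by at most $C\|\varphi\|e^{-ns}$. On the event $\lambda(W)\ge\eta$, apply Lemma~\ref{l.horo} to the function $\varphi(p_t(\xi_0)\,\cdot)$; outside it, use Lemma~\ref{l.cusp}. The norm in (b) is then at most
\[
C\|\varphi\|\big(e^{-ns}+\eta^{-C}e^{-c(t-s)}+\eta^n\big).
\]
It remains to take $\eta=e^{-c'(t-s)}$ with a small $c'>0$, and to note that $s\ge t-s$.
\end{proof}

\begin{coro}\label{c.hit}
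For $\ell\ge1$, one has $\nu\{Z\mid a_{-s}Z\notin U\text{ for all }s\in[0,\ell]\}\le\eps(\ell)$.
\end{coro}

\begin{proof}
By invariance of $\nu$, we may replace $a_{-s}$ with $a_s$. Take a Lipschitz function $\chi:X\to[0,1]$ that equals $1$ outside $U$ and has $\bar\chi:=\int\chi\,d\nu<1$. In case (II), put $q=\sqrt\ell$ and $\Pi_j=\prod_{i=1}^j\chi(Z_{iq})$.

By Proposition~\ref{p.cond}(a), $\Pi_{j-1}$ is within $Cje^{-nq/2}$ of a $\mG_{jq-q/2}$-measurable variable with values in $[0,1]$. Part (b) then gives $\E\Pi_j\le\bar\chi\,\E\Pi_{j-1}+Cje^{-cq}$. Hence the measure in question is at most $\E\Pi_{\lfloor q\rfloor}\le\bar\chi^{\lfloor q\rfloor}+Cq^2e^{-cq}$.
\end{proof}

\section{Loss of memory: local approximation of the number of iterations}\label{s:memory}

Fix a time step $\tau\in(0,1]$.

\subsection{The canonical run}

We identify a basis with the matrix $g$ whose columns are its vectors. Consider the following polynomials in the entries of $\pi g=(v_1,\dots,v_n)$:
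\[
\Delta_j=|v_1\wedge\dots\wedge v_j|^2,\qquad
\Gamma_r=\langle v_1\wedge\dots\wedge v_r,\ v_1\wedge\dots\wedge v_{r-1}\wedge v_{r+1}\rangle,
\]
with $\Delta_0=1$. Then $h_j^2=\Delta_j/\Delta_{j-1}$ and $\mu_{r+1,r}=\Gamma_r/\Delta_r$. Let $\mP_0$ be the list of the polynomials
\[
\Delta_j,\qquad\gamma^{2i}\Delta_i\Delta_{j-1}-\gamma^{2j}\Delta_j\Delta_{i-1}\quad(i\ne j),\qquad2\Gamma_j\pm\Delta_j ,
\]
where $1\le i,j\le m$. Let $\mP$ consist of $\mP_0$ together with $\Delta_j-\Delta_{j-1}$ and $e^{2\tau}\Delta_j-\Delta_{j-1}$. All these polynomials are nonzero, and those in $\mP_0$ are homogeneous.

\begin{lemma}\label{l.poly}
For $P\in\mP$, $L\ge1$ and $\eta>0$,
\[
\nu\{Z\mid Z\text{ has a basis }g\text{ with }\|g\|\le L,\ |P(\pi g)|\le\eta\}\le CL^C\eta^c .
\]
\end{lemma}

\begin{proof}
The left hand side is at most a constant times the Haar measure of the set of all $g$ with $\det g=\pm1$ that satisfy these inequalities. For fixed $V=\pi g$, the last row of $g$ ranges over two hyperplanes normal to the cofactor vector $\mathrm{cof}(V)$. Integration over this row contributes at most $CL^m/|\mathrm{cof}(V)|$, and it contributes nothing unless $|\mathrm{cof}(V)|\ge1/L$.

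So we get at most $CL^n$ times the Lebesgue measure of $\{V\mid\|V\|\le L,\ |P(V)|\le\eta\}$. By the Remez inequality of \cite{BrG}, the set where $|P|\le\eta$ occupies a fraction at most $C(\eta/\sup|P|)^{1/\deg P}$ of any cube, the supremum being taken over that cube. The lemma follows.
\end{proof}

Let $X_0$ be the set of lattices $Z$ such that no polynomial of $\mP_0$ vanishes at any basis of $Z$, and $a_{-s}Z\in U$ for arbitrarily large $s$. It is invariant under the flow, and $\nu(X_0)=1$ by Lemma~\ref{l.poly} and Corollary~\ref{c.hit}. Runs on $Z\in X_0$ never break and meet no ties.

Let $Z\in X_0$. For each $s$ with $a_{-s}Z\in U$, start a run at time $-s$ from the $(-s)$-admissible flag given by Lemma~\ref{l.sync}. By Proposition~\ref{p.adm} and the uniqueness of this flag, a run started earlier has the same flag at time $-s$, and so it has the same flags afterwards. Thus these runs fit together into one bi-infinite sequence of flags, the \emph{canonical run} on $Z$. Put
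\[
f(Z)=\text{the number of iterations of the canonical run with dates in }[0,\tau).
\]
This is a measurable function with integer values in $[0,C_*]$. The value $f(a_tZ)$ is the number of iterations of the same run with dates in $[t,t+\tau)$.

\subsection{Comparison with an arbitrary run}

\begin{prop}\label{p.local}
There is a constant $A$, and for every $\ell\ge1$ there is a set $X_\ell\subset X_0$ with $\nu(X\setminus X_\ell)\le\eps(\ell)$, such that the following holds. Let $Z\in X_\ell$, and let $Z'\in X$ satisfy $d(Z,Z')\le e^{-A\ell}$. Then every run on $Z'$ that starts no later than at time $-\ell$ and is alive at time $\tau$ makes exactly $f(Z)$ iterations with dates in $[0,\tau)$.
\end{prop}

\begin{proof}
Put $L=C_1e^{6n\ell}$, where $C_1$ is a large constant. Let $X_\ell$ consist of those $Z\in X_0$ for which
\begin{enumerate}[(i)]
\item $\lambda(Z)\ge e^{-\ell}$;
\item $a_{-s}Z\in U$ for some $s\in[0,\ell]$;
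\item $|P(\pi g)|\ge e^{-A_1\ell}$ for all $P\in\mP$ and all bases $g$ of $Z$ with $\|g\|\le L$.
\end{enumerate}
If $A_1$ is large enough, the bound on the measure follows from Lemma~\ref{l.cusp}, Corollary~\ref{c.hit} and Lemma~\ref{l.poly}.

Write $Z'=kZ$ with $d(k,\mathrm{id})\le e^{-A\ell}$, and take $s$ as in (ii). For large $A$, the element $a_{-s}ka_s$ is $\delta_0$-close to the identity. By Proposition~\ref{p.adm} and Lemma~\ref{l.sync}, the flag of the given run at time $-s$ is therefore the $k$-image of the flag of the canonical run on $Z$ at time $-s$. We show by induction that this correspondence persists up to time $\tau$.

Let $F$ be a flag of the canonical run between its bases at times $-s$ and $\tau$, inclusive. It is $t$-admissible for some $t\in[-\ell,\tau]$. So \eqref{e.bdd} gives the upper bound, and (i) with Minkowski's theorem gives the lower bound, in
\[
ce^{-n\ell}\le|\omega_j|\le Ce^{n\ell}.
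\]
The Gram--Schmidt norms of $F$ in the Euclidean space $\R^n$ are the ratios $|\omega_j|/|\omega_{j-1}|$. Size reduction in $\R^n$ thus provides a basis $g$ with flag $F$ and $\|g\|\le Ce^{2n\ell}$.

If the date of $F$ is less than $\tau$, let $r$ be the index of its iteration, and replace $b_{r+1}$ by $b_{r+1}-qb_r$ so that $|\mu_{r+1,r}|\le1/2$. The vector $\omega_{r-1}\wedge b_{r+1}-q\omega_r$ corresponds to the next flag, so it has norm at most $Ce^{n\ell}$. Hence $|q|\le Ce^{4n\ell}$, and the modified basis satisfies $\|g\|\le L$.

Suppose that the run on $Z'$ has the flag $kF$. If $A$ is large, then by (iii) every $P\in\mP$ has the same nonzero sign at $\pi g$ and at $\pi kg$. Therefore the dates of $F$ and $kF$ lie on the same side of $0$ and on the same side of $\tau$. If they are less than $\tau$, then both flags have the same unique maximizing index $r$, and $|\mu_{r+1,r}|<1/2$ for both $g$ and $kg$. So the next flags correspond under $k$ as well. This completes the induction, and the two counts agree.
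\end{proof}

\begin{coro}\label{c.approx}
For every $\ell\ge1$ there are functions $\varphi_\ell:X\to[0,C_*]$ and $\psi_\ell:X\to[0,1]$ with
\[
\|\varphi_\ell\|+\|\psi_\ell\|\le Ce^{A\ell},\qquad\int\psi_\ell\,d\nu\le\eps(\ell),
\]
and with the following property. If a run on a lattice $Z'$ starts no later than at time $-\ell$, is alive at time $\tau$, and makes $Y$ iterations with dates in $[0,\tau)$, then
\begin{equation}\label{e.approx}
|Y-\varphi_\ell(Z')|\le C_*\psi_\ell(Z').
\end{equation}
In particular, $|f-\varphi_\ell|\le C_*\psi_\ell$ on $X_0$.
\end{coro}

\begin{proof}
Proposition~\ref{p.local}, applied to canonical runs, shows that $f$ takes equal values at any two points of $X_\ell$ that are $e^{-A\ell}$-close. So $f$ is $C_*e^{A\ell}$-Lipschitz on $X_\ell$. Let $\varphi_\ell$ be an extension to $X$ with the same Lipschitz constant and with values in $[0,C_*]$. Put $\psi_\ell=\min(1,e^{A\ell}d(\cdot,X_\ell))$.

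If $\psi_\ell(Z')=1$, then \eqref{e.approx} is trivial. Otherwise, for every $Z\in X_\ell$ with $d(Z,Z')\le e^{-A\ell}$ we have $Y=\varphi_\ell(Z)$, and thus $|Y-\varphi_\ell(Z')|\le C_*e^{A\ell}d(Z,Z')$. Take the infimum over $Z$.
\end{proof}

\section{Proof of the main result}\label{s:main}

We return to the setting of Section~\ref{s:setup}. Let $Y_j$ be the number of iterations with dates in $[j\tau,(j+1)\tau)$, made by the run of $x$ in case (I) and by the canonical run in case (II). Almost surely these runs do not break. Put
\[
\bar f=f-\int f\,d\nu,\qquad\bY_j=Y_j-\int f\,d\nu,\qquad\Sigma_i=\int\bar f\cdot(\bar f\circ a_{i\tau})\,d\nu .
\]

\begin{lemma}\label{l.dep}
In both cases, for all integers $0\le r\le j$ and $i\ge0$:
\begin{enumerate}[(a)]
\item $\|\bY_j-\E[\bY_j\mid\mG_s]\|_{L^1}\le\eps(r)$ for $s\ge(j+r)\tau$;
\item $\|\E[\bY_j\mid\mG_{(j-r)\tau}]\|_{L^1}\le\eps(r)$;
\item $\|\E[\bY_j\bY_{j+i}\mid\mG_{(j-r)\tau}]-\Sigma_i\|_{L^1}\le\eps(r)$.
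\end{enumerate}
Moreover, $|\Sigma_i|\le\eps(i)$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\tau]$ so that $(A+n)\delta\le c\tau/2$, where $c\le n$ is the exponent in Proposition~\ref{p.cond}(b). Put $\ell=\delta r$; we may assume that $\ell\ge1$. For $j\ge r$, apply \eqref{e.approx} to the image of our run under $a_{j\tau}$, and then Proposition~\ref{p.cond}(b) with $s=0$. We get
\begin{equation}\label{e.Yphi}
\E|Y_j-\varphi_\ell(Z_{j\tau})|\le C_*\E\psi_\ell(Z_{j\tau})\le\eps(\ell)+Ce^{A\ell-cj\tau}\le\eps(r).
\end{equation}
Also $\int|f-\varphi_\ell|\,d\nu\le\eps(r)$. Now (a) and (b) follow from the two parts of Proposition~\ref{p.cond}, applied to $\varphi_\ell$.

Conditioning at the intermediate time $(j+r')\tau$, where $r'=\min(j,\lfloor i/2\rfloor)$, we deduce from (a) and (b) that
\begin{equation}\label{e.far}
\big\|\E[\bY_j\bY_{j+i}\mid\mG_{(j-r)\tau}]\big\|_{L^1}\le\eps(r').
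\end{equation}
In case (II) one has $\Sigma_i=\E\bY_i\bY_{2i}$, and so $|\Sigma_i|\le\eps(i)$. Together with \eqref{e.far}, this proves (c) for $i>\delta r$.

For $i\le\delta r$, put $\bar\varphi=\varphi_\ell-\int f\,d\nu$ and $\Phi=\bar\varphi\cdot(\bar\varphi\circ a_{i\tau})$. Then
\[
\|\Phi\|\le Ce^{(A+n)\delta r},\qquad\Big|\int\Phi\,d\nu-\Sigma_i\Big|\le\eps(r),
\]
and $\E|\bY_j\bY_{j+i}-\Phi(Z_{j\tau})|\le\eps(r)$ by \eqref{e.Yphi}. So (c) follows from Proposition~\ref{p.cond}(b).
\end{proof}

We can now define the constants:
\begin{equation}\label{e.const}
\kappa=\frac1\tau\int f\,d\nu,\qquad\sigma^2=\frac1\tau\Big(\Sigma_0+2\sum_{i\ge1}\Sigma_i\Big).
\end{equation}

\begin{prop}\label{p.limit}
In case (I), $N_x(t)/t\to\kappa$ almost surely, and $(N_x(t)-\kappa t)/\sqrt t$ converges in distribution to $\mN(0,\sigma^2)$. In particular, $\kappa$ and $\sigma$ do not depend on $\tau$.
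\end{prop}

\begin{proof}
Let $J=\lfloor t/\tau\rfloor$ and $S_J=\sum_{j<J}\bY_j$, so that $N_x(t)-\kappa t=S_J+O(1)$. Put $r=\lceil(\log J)^4\rceil$; then $\eps(r)=O(J^{-10})$. Bound the terms with $j<r$ trivially, and use Lemma~\ref{l.dep}(c) for the others. This gives, for every $D\subset\{0,\dots,J-1\}$,
\begin{equation}\label{e.L2}
\E\Big(\sum_{j\in D}\bY_j\Big)^2\le C(|D|+r^2).
\end{equation}
In particular $\E S_J^2\le CJ$. By the Borel--Cantelli lemma, $S_J/J\to0$ almost surely along the squares, and hence along all $J$, as the summands are bounded.

Let $p=\lfloor J^{1/4}\rfloor$. Split $\{0,\dots,J-1\}$ into consecutive intervals of alternating lengths $2r$ and $p$, starting with $2r$. Let $D_1,\dots,D_K$ be the complete intervals of length $p$. Their complement has $o(J)$ elements, so by \eqref{e.L2} it contributes $o(\sqrt J)$ to $S_J$ in $L^2$. Put
\[
B_k=\sum_{j\in D_k}\bY_j,\qquad\mH_0=\mG_{r\tau},\qquad\mH_k=\mG_{(\max D_k+r)\tau},
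\]
and consider the martingale differences
\[
\zeta_k=\E[B_k\mid\mH_k]-\E[B_k\mid\mH_{k-1}].
\]
They satisfy $|\zeta_k|\le Cp=o(\sqrt J)$. Since $\mH_{k-1}\subset\mG_{(\min D_k-r)\tau}$, Lemma~\ref{l.dep} yields
\[
\|\zeta_k-B_k\|_{L^1}\le p\,\eps(r),\qquad
\Big\|\E[\zeta_k^2\mid\mH_{k-1}]-\sum_{|i|<p}(p-|i|)\Sigma_{|i|}\Big\|_{L^1}\le p^2\eps(r).
\]
The last sum equals $p\tau\sigma^2+O(1)$, and $Kp/J\to1$. Hence $J^{-1}\sum_k\E[\zeta_k^2\mid\mH_{k-1}]\to\tau\sigma^2$ in $L^1$.

By the martingale Central Limit Theorem \cite[Corollary~3.1]{HH}, if the differences in a martingale array tend to zero uniformly and the sum of their conditional variances converges in probability to a constant $v$, then their sum converges in distribution to $\mN(0,v)$. Therefore $J^{-1/2}\sum_k\zeta_k$, and with it $J^{-1/2}S_J$, converges to $\mN(0,\tau\sigma^2)$.
\end{proof}

The following statement will be proved in Section~\ref{s:var}.

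\begin{prop}\label{p.pos}
One has $\kappa>0$ and $\sigma>0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.CLT}]
The function $N_x$ depends only on the line $\R x$, so we may write $x=(-\xi,1)$. The constants \eqref{e.const} do not depend on the cube $Q$. Covering $\R^m$ by countably many cubes, we get the first claim from Proposition~\ref{p.limit}.

If the law of $x$ is absolutely continuous, then so is the law of $\xi$. The latter is thus a limit in total variation of finite convex combinations of uniform laws on cubes. Hence Propositions~\ref{p.limit} and~\ref{p.pos} imply the second claim.
\end{proof}

\section{CLT for vectors with a relation}\label{s:rel}

The laws in Theorem~\ref{t.rel} are singular. We will see that they are close to the uniform law at the resolution that matters for the algorithm. Throughout this section $T\to\infty$,
\[
R=T^{1/4},\qquad\delta=e^{-n(T-R)},
\]
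and $y$ is uniform on the unit sphere. For $L\ge1$ and $\beta>0$ we have the union bound
\begin{equation}\label{e.union}
\Prob\big(\exists w\in\Z^n:\ 0<|w|\le L,\ |\langle w,y\rangle|\le\beta\big)\le C\sum_{0<|w|\le L}\frac{\beta}{|w|}\le C\beta L^m .
\end{equation}

\begin{prop}\label{p.transfer}
Let $x=x_T$ be random unit vectors with $M_x\le Ce^T$. Suppose that they can be coupled with $y$ so that $\Prob(|x-y|>\delta)\to0$. Then $(I(x)-\kappa T)/(\sigma\sqrt T)$ converges in distribution to $\mN(0,1)$.
\end{prop}

\begin{proof}
We work on the event $|x-y|\le\delta$. A relation $w$ for $x$ satisfies $|\langle w,y\rangle|\le\delta|w|$. So by \eqref{e.union}, outside an event of probability $O(e^{-nR})$,
\begin{equation}\label{e.Mx}
M_x\ge e^{T-2R}.
\end{equation}
Put $T'=T-3R$. By Corollary~\ref{c.alive} and Lemma~\ref{l.count}, the run of $x$ is then alive at time $T'+1$, and it makes only $O(R)$ iterations of dates at least $T'$.

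Let us check that the algorithm is unlikely to stop at a basis of date $t<T'$. The dual vector $w_j$ that is a relation would have $j\le m$, by \eqref{e.D}. It satisfies $\langle w_j,v_i\rangle\in\{0,1\}$ for all $i\le m$. Since the basis is size-reduced, $|w_j|\le C/\min_ih_i$. Together with \eqref{e.D} and \eqref{e.Mx}, this gives
\[
|\langle w_n,x\rangle|\le Ce^{2R-T}e^{-(m-1)t}.
\]
Also $|w_n|=|\omega_m|\le Ce^t$ by Proposition~\ref{p.adm}, and $|\langle w_n,y\rangle|\le|\langle w_n,x\rangle|+\delta|w_n|$. Apply \eqref{e.union} to each unit interval of dates. The probability of such a stop is at most
\[
C\sum_{0\le i\le T'}\big(e^{2R-T+i}+\delta e^{ni}\big)\le Ce^{-R}.
\]
Thus $I(x)=N_x(T')+O(R)$ with probability tending to $1$.

It remains to compare the runs of $x$ and $y$. Fix a large cube $Q$, and restrict to the event that $y$ is proportional to $(-\xi,1)$ with $\xi\in Q$. On this event the density of $\xi$ is bounded, so the estimates for case (I) apply up to a constant factor.

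The rotations that make $x$ and $y$ vertical can be chosen $C\delta$-close. The corresponding lattices then satisfy
\[
d(Z_t(x),Z_t(y))\le Ce^{nt}\delta\le Ce^{-2nR}\qquad(0\le t\le T').
\]
Take $\ell=c'R$ with a small $c'>0$. For $R\le j\tau\le T'$, the inequality \eqref{e.approx} for the two runs gives
\[
|Y_j(x)-Y_j(y)|\le2C_*\psi_\ell(Z_{j\tau}(y))+Ce^{A\ell-2nR}.
\]
As in \eqref{e.Yphi}, the expectation of the right hand side over our event is at most $\eps(R)$. Since $T\eps(R)\to0$, all these integer differences vanish outside an event whose probability tends to $0$.

Letting $Q$ exhaust $\R^m$, we conclude that $I(x)=N_y(T')+O(R)$ with probability tending to $1$. As $R=o(\sqrt T)$, Theorem~\ref{t.CLT} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rel}]
In case (a) we have $M_x\le M=e^T$. In case (b), Minkowski's theorem for the lattice $\Z^n\cap x^\perp$, whose covolume is at most $M$, gives $M_x\le CM^{1/m}=Ce^T$.

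We now construct the coupling. In case (a), given $w$, choose $y'$ uniformly in the band $|\langle y',w\rangle|\le\delta|w|/2$ of the unit sphere. Let $x$ be its normalized projection to $w^\perp$, which has the required law. In case (b), given $x$, choose $y'$ uniformly in the cap of radius $\delta$ around $x/|x|$. In both cases $y'$ is $\delta$-close to the direction of $x$. So it suffices to show that the law of $y'$ tends to the uniform law in total variation.

The density of $y'$ at a point $y$, with respect to the uniform law, equals
\begin{equation}\label{e.dens}
(1+o(1))\,\frac{\#(S_y\cap\Z^n\setminus\{0\})}{\vol S_y},
\end{equation}
where, in the two cases respectively,
\begin{align*}
S_y&=\{z\in\R^n\mid|z|\le M,\ |\langle z,y\rangle|\le\delta|z|/2\},\\
S_y&=\{z\in\R^n\mid|z|\le M,\ \big|z/|z|-y\big|\le\delta\}.
\end{align*}

Let $k$ be a rotation with $ky=e_n$, and let $t=T-R$, so that $e^{-nt}=\delta$. In case (a), the map $a_{-t}k$ takes $\Z^n$ to the lattice dual to $a_tk\Z^n$. It takes $S_y$ to the $e^R$-dilate of a set that converges to
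\[
\{(z',s)\in\R^m\times\R\mid|z'|\le1,\ |s|\le|z'|/2\}.
\]
In case (b), the map $a_tk$ takes $S_y$ to the $e^{mR}$-dilate of a set that converges to the cone $\{|z'|\le s\le1\}$.

For lattices in a compact subset of $X$, the number of lattice points in such dilates is uniformly asymptotic to the volume. By Lemma~\ref{l.cusp} and Mahler's criterion, for uniformly distributed $y$ the lattices $a_tk\Z^n$ and their duals form tight families. Hence the densities \eqref{e.dens} converge to $1$ in measure, and therefore in $L^1$. Proposition~\ref{p.transfer} applies.
\end{proof}

\section{Positivity of the variance: proof of Proposition~\ref{p.pos}}\label{s:var}

The canonical run on $Z\in X_0$ never ends, and only finitely many of its iterations have dates in a given bounded interval. So it makes an iteration with a nonnegative date, that is, $f(a_{j\tau}Z)>0$ for some $j\ge0$. Thus $f$ does not vanish almost everywhere, and $\kappa>0$.

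By Proposition~\ref{p.limit}, the constants do not depend on $\tau$. We may therefore choose $\tau$ so that
\[
0<\kappa\tau<1.
\]
Suppose that $\sigma=0$, and put $S_J=\sum_{j<J}\bar f\circ a_{j\tau}$. Since $|\Sigma_i|\le\eps(i)$,
\[
\int S_J^2\,d\nu=\sum_{|i|<J}(J-|i|)\Sigma_{|i|}=J\tau\sigma^2+O(1)=O(1).
\]
We now use the standard coboundary argument. Let $g\in L^2(\nu)$ be a weak limit point of the real functions $g_J=-J^{-1}\sum_{i=1}^JS_i$. As $g_J\circ a_\tau-g_J=\bar f-J^{-1}S_J\circ a_\tau$, we get
\[
g\circ a_\tau-g=f-\kappa\tau\qquad\text{almost everywhere.}
\]
The function $f$ takes integer values, and hence
\[
e^{2\pi\mathrm{i}g}\circ a_\tau=e^{-2\pi\mathrm{i}\kappa\tau}\,e^{2\pi\mathrm{i}g}.
\]
Thus $a_\tau$ has an eigenfunction with an eigenvalue different from $1$. This contradicts mixing (Theorem~\ref{t.mix}), so $\sigma>0$.\qed

\section{Examples}

\begin{example}
Let $n=2$. The vectors $v_1,v_2$ are collinear. An iteration multiplies $h_1$ by $|\mu|$, where $\mu=\mu_{21}$, and replaces $\mu$ by the difference between $1/\mu$ and the nearest integer. So for every $\gamma$, PSLQ is the centered Euclidean algorithm. The metric theory of the nearest integer continued fraction \cite{Rie} gives
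\[
\kappa=\frac{12}{\pi^2}\log\frac{1+\sqrt5}{2}\approx0.585,
\]
and Theorem~\ref{t.rel}(b) becomes a version of Theorem~\ref{t.HBV} for pairs in a disc.
\end{example}

\begin{example}\label{ex.bad}
For $x=(\sqrt2-1,1)$ one has $|\mu|=\sqrt2-1$ at every iteration. Hence
\[
N_x(t)=\frac{t}{\log(1+\sqrt2)}+O(1).
\]
The rate differs from $\kappa$, and the fluctuations are bounded. Thus neither conclusion of Theorem~\ref{t.CLT} extends to all inputs without relations.
\end{example}

\end{document}
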